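# A short proof of the finite generation of adjoint rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that adjoint rings with an ample part are finitely generated, and deduce finite generation of the log canonical ring of a projective klt pair. The proof is an induction on the dimension for a single statement. It uses no minimal model theory, no asymptotic orders of vanishing and no Zariski decomposition. The main observation is that the restriction of an adjoint ring to a boundary divisor is, locally in the grading, spanned by monomials in finitely many sections. Dirichlet's approximation theorem then shows that the exponents of these monomials form a finitely generated monoid.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a smooth projective variety. Call an $\mathbb R$-divisor $D$ on $X$ **adjoint** if
$$D\equiv t(K_X+A+B),$$
where $t>0$, $A$ is an ample $\mathbb R$-divisor, and $B\ge0$ is an $\mathbb R$-divisor with $(X,B)$ log canonical (lc).

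**Theorem 1.** *If $D_1,\dots,D_\ell$ are adjoint integral divisors on a smooth projective variety $X$, then*
$$R(X;D_1,\dots,D_\ell)=\bigoplus_{u\in\mathbb N^\ell}H^0\Big(X,\sum u_iD_i\Big)$$
*is a finitely generated $\mathbb C$-algebra.*

**Corollary 2.** *If $(X,\Delta)$ is a projective klt pair with $\Delta$ a $\mathbb Q$-divisor, then $\bigoplus_{m\ge0}H^0(X,\lfloor m(K_X+\Delta)\rfloor)$ is finitely generated.*

These statements contain the main results, Theorems 1.2 and 1.1, of Lazić's paper [L1]. There $D_i=k_i(K_X+\Delta_i+A)$ for log smooth lc pairs, the systems $|D_i|$ are assumed nonempty, and both results are conditional on a polytope statement, Property $\mathcal L_A^G$. We assume neither the nonemptiness nor that property.

### Previous proofs

The results themselves are known. They were first proved by Birkar, Cascini, Hacon and McKernan [BCHM, HM] with the minimal model program. Siu [Si2] announced an analytic proof for canonical rings of varieties of general type. Lazić [L2] made the approach of [L1] unconditional; see also Corti's exposition [Co].

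The simplest complete proof I know is that of Cascini and Lazić [CL1], a paper of about fifty pages. It is a simultaneous induction on finite generation and a non-vanishing theorem. It uses a perturbed form of the Hacon–McKernan extension theorem, polytopes defined by asymptotic fixed parts, Nakayama's $\sigma$-decomposition, and Nakayama's theorem on numerical dimension zero [N, V.1].

### What is new

We keep Lazić's plan of restricting a multigraded ring to boundary divisors. We replace the proofs of its three hard steps.

1. **Restricted rings (§4).** Earlier proofs show that the asymptotic fixed part of the restricted linear systems, truncated by the boundary, is rational and piecewise linear in the degree ([L1, §§4–5], [CL1, §§4, 6]). We never study this function. We show instead that the restricted ring is spanned by monomials. Vanishing orders of a monomial are linear in its exponent, so one application of vanishing and an elementary lemma on monoids finish the argument. This is the main new idea.

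2. **Extension (§3).** Because of (1), we need only the unperturbed extension theorem. We write the boundary as an average of smooth divisors. The proof is then a short induction on $X$ itself, with no rounding of multiples of the boundary.

3. **The effective cone (§5).** One threshold argument gives non-vanishing and polyhedrality together. It works with arbitrary effective representatives, so Nakayama's theory is not needed.

Several ingredients are borrowed, and all of these are proved here.

- Proposition 5 is a version of the extension theorem of [HM], and its inductive method comes from Siu [Si1] and Păun [P1].
- Lemma 6 is a monoid analogue of a polytope criterion in [CL2, §3]. Its hypothesis is a form of Shokurov's saturation [Sh2]; compare [A].
- The use of Euler characteristics, points of high multiplicity and thresholds in §5 goes back to Shokurov [Sh1]; compare [BCHM, §6], [P2] and [CL1, §5].
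- The descent in §6 is Lazić's [L1, §6].

### What is assumed

Theorem 1 uses only textbook material [KM, PAG]: resolution of singularities, Bertini's theorem, Riemann–Roch, the Hodge index theorem, basic facts on big divisors and pairs, elementary convex geometry, and the following two forms of vanishing. In both, $L$ is an integral divisor on a smooth projective variety $X$, $\Gamma\ge0$ is a $\mathbb Q$-divisor, $L-K_X-\Gamma$ is nef and big, and $i>0$.

- *Kawamata–Viehweg:* $H^i(X,L)=0$ if $\Gamma$ has simple normal crossing (snc) support and $\lfloor\Gamma\rfloor=0$.
- *Nadel:* $H^i(X,\mathcal O_X(L)\otimes\mathcal J(\Gamma))=0$, where $\mathcal J(\Gamma)$ is the multiplier ideal.

When $K_X+\Delta$ is not big, Corollary 2 also uses the Fujino–Mori reduction [FM], exactly as in [BCHM, L1, CL1]. It is stated in §6.

## 2. Conventions

Until the proof of Corollary 2, $X$ is smooth and projective. A *divisor* is integral unless stated otherwise. Cones are convex, and $\mathbb N$ contains $0$. We write $\Theta=\Theta^+-\Theta^-$ for the decomposition of an $\mathbb R$-divisor into positive and negative parts, and $\wedge$ for the coefficientwise minimum. An $\mathbb R$-divisor *has effective class* if it is numerically equivalent to an effective $\mathbb R$-divisor.

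**Adjoint divisors.** Let $S\subset X$ be a smooth prime divisor. We call $D$ **$S$-adjoint** if $D\equiv t(K_X+S+A+B)$ with $t>0$, $A$ ample, $B\geq0$ and $(X,S+B)$ lc.

Being adjoint and being $S$-adjoint are open conditions on the numerical class. Both are preserved by sums and positive multiples. By moving small divisors into $A$, we can always take $t$ and $B$ rational and $(X,B)$ klt, respectively $(X,S+B)$ plt. If $D$ is a $\mathbb Q$-divisor, we can then take $A$ rational too.

**Resolutions.** Let $\mu\colon Y\to X$ be a birational morphism of smooth projective varieties, and let $A$ be ample on $X$. There are effective exceptional $\mathbb Q$-divisors $Z$, with arbitrarily small coefficients, such that $\mu^*A-Z$ is ample. If $B\ge0$ and $K_Y+B_Y=\mu^*(K_X+B)$, then $B_Y^-$ is exceptional and
$$\mu^*(K_X+A+B)+B_Y^-=K_Y+(\mu^*A-Z)+(B_Y^++Z).\tag{1}$$

**Rings.** For divisors $D_1,\dots,D_\ell$ and $u\in\mathbb R^\ell$, put $D(u)=\sum u_iD_i$. A section of $L|_S$ *lifts* if it is the restriction of a section of $L$ on $X$. The *restricted ring* is
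$$R_S(X;D_1,\dots,D_\ell)=\bigoplus_{u\in\mathbb N^\ell}\{s\in H^0(S,D(u)|_S): s\text{ lifts}\}.$$
Both $R$ and $R_S$ are $\mathbb Z^\ell$-graded domains. They depend only on the linear equivalence classes of the $D_i$. They do not change if we replace each $D_i$ by $\mu^*D_i$ plus an effective exceptional divisor, and $S$ by its strict transform.

The following standard lemma handles all changes of grading.

**Lemma 3.** *Let $R$ be a $\mathbb Z^\ell$-graded $\mathbb C$-algebra which is a domain, and let $v_1,\dots,v_k\in\mathbb Z^\ell$ span the cone $\mathcal C$. Put*
$$R[v]=\bigoplus_{a\in\mathbb N^k}R_{\sum a_iv_i},\qquad R_{\mathcal C}=\bigoplus_{u\in\mathcal C\cap\mathbb Z^\ell}R_u .$$

*(a) If $R$ is finitely generated, so is $R[v]$.*

*(b) If $R[v]$ is finitely generated, so is $R_{\mathcal C}$.*

*Proof.* (a) Let $R$ have homogeneous generators of degrees $w_1,\dots,w_d$. The monoid $\{(a,z)\in\mathbb N^k\times\mathbb N^d:\sum a_iv_i=\sum z_jw_j\}$ is finitely generated by Gordan's lemma, and its monoid algebra surjects onto $R[v]$.

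(b) Put $\Lambda=\sum\mathbb Nv_i$. The ring $R'=\bigoplus_{u\in\Lambda}R_u$ is a quotient of $R[v]$, so it is finitely generated. The set $\mathcal C\cap\mathbb Z^\ell$ is a finite union of sets $w+\Lambda$, and for each of them $qw\in\Lambda$ for some $q\ge1$. If $x$ is a nonzero homogeneous element of the $R'$-module $\bigoplus_{u\in w+\Lambda}R_u$, multiplication by $x^{q-1}$ embeds this module in the Noetherian ring $R'$. Hence $R_{\mathcal C}$ is a finite $R'$-module. ∎

## 3. Lifting sections

In this section $S\subset X$ is a smooth prime divisor. We begin with the usual consequence of vanishing.

**Lemma 4.** *Let $L$ be a divisor on $X$ and $s$ a nonzero section of $L|_S$. Suppose there is a $\mathbb Q$-divisor $\Gamma\ge0$ not containing $S$ such that $L-K_X-S-\Gamma$ is ample and*
$$\Gamma|_S\le\operatorname{div}s+\Phi\quad\text{for some klt pair }(S,\Phi).$$
*Then $s$ lifts.*

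*Proof.* Let $\mu\colon Y\to X$ be a log resolution of $(X,S+\Gamma)$, let $T$ be the strict transform of $S$, and let $\nu=\mu|_T$. Write $K_Y+T+\Gamma_Y=\mu^*(K_X+S+\Gamma)$ and put $L'=\mu^*L-\lfloor\Gamma_Y\rfloor$. Kawamata–Viehweg vanishing, applied with the fractional part of $\Gamma_Y$, gives $H^1(Y,L'-T)=0$.

Write $K_T+\Phi_T=\nu^*(K_S+\Phi)$. By adjunction, $\Gamma_Y|_T\le\nu^*\operatorname{div}s+\Phi_T$. All coefficients of $\Phi_T$ are less than $1$, so $\lfloor\Gamma_Y\rfloor|_T\le\nu^*\operatorname{div}s$. Thus $\nu^*s$ defines a section of $L'|_T$, which extends to $Y$. The extension is a rational section of $\mu^*L$ with only exceptional poles. It therefore comes from a section of $L$, and this section restricts to $s$. ∎

Let $B\geq 0$ be a $\mathbb Q$-divisor not containing $S$, such that $S+B$ has snc support and $\lfloor B\rfloor=0$. We call $B$ **$m$-split** if
$$mB=P_1+\dots+P_m,$$
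where each $P_r$ is a reduced divisor, possibly zero, with pairwise disjoint components. An $m$-split divisor is also $km$-split for every $k\ge1$.

**Proposition 5.** *Let $B$ be $m$-split, and let $L\equiv m(K_X+S+A+B)$ be a divisor with $A$ ample. Suppose $G\in|L|$ does not contain $S$. Then every nonzero section $s$ of $L|_S$ with $\operatorname{div}s\ge G|_S\wedge mB|_S$ lifts.*

*Proof.* Put $\Sigma=\operatorname{div}s$ and $E=(G|_S-\Sigma)^+$. Write $P_r|_S=P_r'+P_r''$, where $P'_r$ is the sum of the components contained in $\operatorname{Supp}E$. Along each component of $E$ the hypothesis gives $\Sigma\ge mB|_S$. Hence
$$P_1'+\dots+P_m'\le\Sigma .$$
Each $P_r''$ is smooth and has no component in common with $E$. As $(S,P_r'')$ is plt, there is a rational $\eta>0$ such that all the pairs $(S,P_r''+\eta E)$ are lc.

For a divisor $H$ and $0\le r<m$, put $H_r=H+r(K_X+S)+P_1+\dots+P_r$. Fix $H$ so ample that $H^1(X,H-S)=0$ and, for all these $r$, the divisor $H_r+P_{r+1}$ is ample and $H_r|_S-P'_1-\dots-P'_r$ is base point free. For $k=jm+r$ with $j\ge0$ and $0\le r<m$, define
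$$L_k=jL+H_r,\qquad \Sigma_k=j\Sigma+P_1'+\dots+P_r'.$$
Then:

- $L_k|_S-\Sigma_k$ is base point free;
- $\Sigma_{k+1}\ge\Sigma_k+P'_{r+1}\ge j\Sigma$;
- $L_{k+1}-L_k-(K_X+S+P_{r+1})$ is nef, since it is zero for $r<m-1$ and numerically equivalent to $mA$ for $r=m-1$.

*Claim: every section of $L_k|_S$ vanishing along $\Sigma_k$ lifts.*

For $k=0$ this follows from the choice of $H$. Assume it for $k=jm+r$, and let $U$ be a general member of $\big|L_k|_S-\Sigma_k\big|$. There is $G_k\in|L_k|$ with $G_k|_S=\Sigma_k+U$, and $(S,U+P''_{r+1}+\eta E)$ is lc by Bertini's theorem. Choose a rational $\varepsilon\in(0,1)$ with $\varepsilon j\le(1-\varepsilon)\eta$, and put
$$\Gamma=(1-\varepsilon)(G_k+P_{r+1})+\varepsilon jG.$$
Numerically, $L_{k+1}-K_X-S-\Gamma$ is the sum of a nef divisor and $\varepsilon(H_r+P_{r+1})$, so it is ample. Since $G|_S\le\Sigma+E$,
$$\begin{aligned}
\Gamma|_S&\le(1-\varepsilon)(\Sigma_k+P'_{r+1})+\varepsilon j\Sigma+(1-\varepsilon)(U+P''_{r+1})+\varepsilon jE\\
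&\le\Sigma_{k+1}+(1-\varepsilon)(U+P''_{r+1}+\eta E).
\end{aligned}$$
The last summand is a klt boundary on $S$. Lemma 4 gives the claim for $k+1$.

Now fix $U\in\big|H|_S\big|$. By the claim, for every $j\ge1$ there is $G'\in|jL+H|$ with $G'|_S=j\Sigma+U$. Put $\Gamma=B+\frac{m-1}{jm}G'$. Then
$$L-K_X-S-\Gamma\equiv A-\tfrac{m-1}{jm}H,\qquad \Gamma|_S\le\Sigma+\big(B|_S+\tfrac1jU\big).$$
For $j\gg0$, Lemma 4 shows that $s$ lifts. ∎

## 4. Restricted rings are spanned by monomials

Let $\|\cdot\|$ denote the sup norm.

**Lemma 6.** *Let $M\subset\mathbb N^d$ be a submonoid and let $0<\varepsilon<1$. Suppose that $M$ contains every $y\in\mathbb N^d$ satisfying $\|y-\lambda z\|<\varepsilon$ for some $z\in M$ and some rational $\lambda\ge0$. Then $M$ is finitely generated.*

*Proof.* The monoid $M$ is generated by its irreducible elements, that is, the nonzero elements which are not sums of two nonzero elements. Suppose there are infinitely many. Choose a sequence $z_k$ of them with $\|z_k\|\to\infty$ and $z_k/\|z_k\|\to x$.

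By Dirichlet's theorem there are an integer $t\ge1$ and $y\in\mathbb Z^d$ with $\|y-tx\|<\varepsilon$. Since $\|x\|=1$, we have $y\ne0$. For $k\gg0$ and $\lambda=t/\|z_k\|$, we have $\lambda<1$, $z_k\ne y$ and
$$\|(z_k-y)-(1-\lambda)z_k\|=\|y-\lambda z_k\|<\varepsilon .$$
The integer vectors $y$ and $z_k-y$ thus have entries greater than $-1$, so they lie in $\mathbb N^d$. By hypothesis they lie in $M$. This contradicts the irreducibility of $z_k$. ∎

**Proposition 7.** *Assume Theorem 1 in dimension $n-1$. Let $\dim X=n$, let $S\subset X$ be a smooth prime divisor, and let $D_1,\dots,D_\ell$ be $S$-adjoint divisors. Then $R_S(X;D_1,\dots,D_\ell)$ is finitely generated.*

*Proof.* **Step 1: reduction to one split boundary.** By compactness of the simplex $\{u\in\mathbb R_+^\ell:\sum u_i=1\}$, it suffices to show the following for each of its points $u_0$. There is a cone $\mathcal C$, containing a neighbourhood of $u_0$ in $\mathbb R^\ell_+$, such that $(R_S)_{\mathcal C}$ is finitely generated.

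Write $D(u_0)\equiv t(K_X+S+A+B)$, with $t$ and $B$ rational and $(X,S+B)$ plt. On a log resolution $\mu\colon Y\to X$ write
$$K_Y+T+B_Y=\mu^*(K_X+S+B),$$
where $T$ is the strict transform of $S$. The coefficients of $B_Y$ are less than $1$.

We may assume that the components of $B_Y^+$ are disjoint (cf. [KM, 2.36]). Indeed, among the pairs of components that meet, take one whose coefficients have maximal sum $b+b'$, and blow up its intersection. This separates the pair. The new components have coefficient $b+b'-1$, so every new pair has sum less than $b+b'$. Thus either the maximum drops, or the number of pairs attaining it does. Denominators stay bounded, so the process stops.

Choose $Z$ as in §2, so small that the largest coefficient of $B_Y^+$ plus the sum of the coefficients of $Z$ is less than $1$. Then $B'=B_Y^++Z$ is $q$-split for all sufficiently divisible $q$. To see this, write $qB_Y^+$ as the sum over $r\geq1$ of the reduced divisors on which its coefficient is at least $r$, and write $qZ$ as a sum of prime divisors. This uses fewer than $q$ nonzero terms.

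The divisor $\frac1t\mu^*D(u)+B_Y^--(K_Y+T+B')$ is ample for $u=u_0$, hence for $u$ near $u_0$. Choose rational points $v_1,\dots,v_k\in\mathbb R_+^\ell$ where it is ample, whose convex hull is a neighbourhood of $u_0$ in $\mathbb R^\ell_+$. For $q$ sufficiently divisible, put
$$L_i=\mu^*D(qv_i/t)+qB_Y^-.$$
By Lemma 3(b), it suffices to prove that $R_T(Y;L_1,\dots,L_k)$ is finitely generated.

Rename $(Y,T,B')$ as $(X,S,B)$. Now $B$ is $q$-split and $L_i\equiv q(K_X+S+A_i+B)$ with $A_i$ ample. Let $\mathcal A$ be the convex hull of the $A_i$, and put $m(u)=q\sum u_i$. For nonzero $u\in\mathbb N^k$ we have
$$L(u)\equiv m(u)(K_X+S+A_u+B)\quad\text{with }A_u\in\mathcal A.\tag{2}$$

**Step 2: monomials.** Consider the finitely many divisors $L_i|_S-W$ on $S$, where $W$ is integral and $0\le W\le qB|_S$. They are adjoint, because
$$L_i|_S-W\equiv q\big(K_S+A_i|_S+(B|_S-W/q)\big).$$
By Theorem 1 on $S$, their multigraded section ring is generated by finitely many nonzero homogeneous elements of nonzero degree. Multiplication by the canonical sections of the divisors $W$ defines a homomorphism from this ring to $\bigoplus_uH^0(S,L(u)|_S)$. Let $s_1,\dots,s_d$ be the images of the generators, and let $w_1,\dots,w_d\in\mathbb N^k\setminus\{0\}$ be their degrees. For $z\in\mathbb N^d$, the monomial $s^z=\prod s_j^{z_j}$ is nonzero and has degree $w(z)=\sum z_jw_j$.

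Any integral divisor $W$ with $0\le W\le m(u)B|_S$ is a sum of $\sum u_i$ integral divisors lying between $0$ and $qB|_S$. Therefore
$$V(u,W)=\{f\in H^0(S,L(u)|_S):f\text{ vanishes along }W\}$$
is the image of a graded piece of the ring above. In particular, $V(u,W)$ is spanned by the monomials $s^z$ that it contains.

Let $f\ne0$ be a section of $L(u)|_S$ that lifts, with $u\neq0$. Put $W=\operatorname{div}f\wedge m(u)B|_S$. Then $f\in V(u,W)$, and by Proposition 5 every element of $V(u,W)$ lifts. So $f$ is a linear combination of monomials that lift. Thus the restricted ring is spanned by the $s^z$ with $z$ in the monoid
$$M=\{z\in\mathbb N^d:s^z\text{ lifts}\}.$$
It remains to show that $M$ is finitely generated.

**Step 3: $M$ satisfies the hypothesis of Lemma 6.** Fix a rational $\varepsilon\in(0,1)$ so small that:

- $A+\sum e_jL(w_j)$ is ample whenever $A\in\mathcal A$ and all $|e_j|\le\varepsilon$;
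- $(S,\Phi)$ is klt, where $\Phi=B|_S+\varepsilon\sum\operatorname{div}s_j$.

Let $0\ne y\in\mathbb N^d$, $z\in M$ and a rational $\lambda\ge0$ satisfy $\|y-\lambda z\|<\varepsilon$. Let $G$ be the divisor of a lift of $s^z$. Put $m=m(w(y))$ and $\Gamma=B+(1-\frac1m)\lambda G$. By (2),
$$L(w(y))-K_X-S-\Gamma\equiv A_{w(y)}+\big(1-\tfrac1m\big)\sum(y_j-\lambda z_j)L(w_j),$$
which is ample. Moreover,
$$\Gamma|_S\le B|_S+\sum\lambda z_j\operatorname{div}s_j\le\operatorname{div}s^y+\Phi .$$
By Lemma 4, $y\in M$. By Lemma 6, $M$ is finitely generated. ∎

## 5. The effective cone

The first two lemmas do not use the induction hypothesis.

**Lemma 8.** *An adjoint $\mathbb Q$-divisor $D$ with effective class is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor.*

*Proof.* For fixed prime divisors $\Gamma_j$, the relation $D\equiv\sum g_j\Gamma_j$ is a rational linear system in the $g_j$. If it has a nonnegative solution, it has a nonnegative rational one. So $D\equiv G$ for a $\mathbb Q$-divisor $G\ge0$.

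Write $D\equiv t(K_X+A+B)$ with rational data and $(X,B)$ klt. After passing to a multiple, $D$ and $G$ are integral and $t\ge1$. Put $\Gamma=B+(1-\frac1t)G$ and $\mathcal J=\mathcal J(\Gamma)$. Since $D-K_X-\Gamma\equiv A$, Nadel vanishing and the numerical invariance of $\chi$ give
$$h^0(\mathcal O_X(D)\otimes\mathcal J)=\chi(\mathcal O_X(D)\otimes\mathcal J)=\chi(\mathcal O_X(G)\otimes\mathcal J)=h^0(\mathcal O_X(G)\otimes\mathcal J).$$
The last number is positive, because $\mathcal J\supset\mathcal J(B+G)=\mathcal O_X(-G)$. ∎

**Lemma 9.** *Let $n=\dim X$, and let $D$ be a pseudo-effective $\mathbb R$-divisor whose class is not effective. For every ample $\mathbb R$-divisor $A$ and every $x\in X$, there are $\tau>0$ and an effective $\mathbb R$-divisor $\Delta\equiv\tau D+A$ with $\operatorname{mult}_x\Delta>n$.*

*Proof.* Fix an ample $\mathbb Q$-divisor $H$ with $A-H$ ample, and put $\deg\xi=\xi\cdot H^{n-1}$. By the Hodge index theorem, nonzero pseudo-effective classes have positive degree. So the pseudo-effective classes of degree at most a given constant form a compact set.

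By Carathéodory's theorem, the class of $D$ is a limit of sums $\sum_{i=1}^\rho c_{ik}\Gamma_{ik}$, where $\rho$ is the Picard number, $c_{ik}\ge0$, and the $\Gamma_{ik}$ are prime. Pass to a subsequence so that, for each $i$, the classes $c_{ik}\Gamma_{ik}$ converge and the $\Gamma_{ik}$ are either all equal or pairwise distinct. Limits of the first kind are effective. Hence there is a nonzero class $\xi=\lim c_k\Gamma_k$, with the $\Gamma_k$ pairwise distinct, such that $D-\xi$ is pseudo-effective.

Choose $\tau$ with $\tau\deg\xi>n^{n-1}$. Choose a $\mathbb Q$-divisor $P$ such that both $P-\tau\xi$ and $A-H-(P-\tau\xi)$ are ample. For each $k\gg0$, the divisor $P-c\Gamma_k$ is ample for rational $c\geq0$ close to $\tau c_k$, so the stable base locus of $P$ lies in $\Gamma_k$. As the $\Gamma_k$ are distinct, some system $|qP|$ is nonempty and has no fixed component.

Resolving its base locus gives $\mu^*P=P'+E$, with $P'$ nef and $E\ge0$ exceptional. Therefore
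$$\operatorname{vol}(P+H)\ge(P'+\mu^*H)^n\ge n\,P'\cdot(\mu^*H)^{n-1}=n\deg P>n^n .$$
Vanishing to order $a$ at $x$ imposes at most $a^n/n!+O(a^{n-1})$ conditions. So some effective $\mathbb Q$-divisor $\mathbb Q$-linearly equivalent to $P+H$ has multiplicity greater than $n$ at $x$. Finally,
$$\tau D+A-(P+H)\equiv\tau(D-\xi)+\big(A-H-(P-\tau\xi)\big)$$
is big, so it has effective class. Adding an effective representative gives $\Delta$. ∎

We will use the following observation.

$(*)$ *If points $x_k$ of a polyhedral cone converge to $x$, then the cone contains $x$, and it contains $2x_k-x$ for $k\gg0$.*

Indeed, each of the finitely many defining linear forms is either zero or positive at $x$. In both cases it is nonnegative at $2x_k-x$ for $k\gg0$.

**Proposition 10.** *Assume Theorem 1 in dimension $n-1$. Let $\dim X=n$, and let $D_1,\dots,D_\ell$ be adjoint divisors. Then*
$$\mathcal E=\{u\in\mathbb R_+^\ell:D(u)\text{ has effective class}\}$$
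*is a rational polyhedral cone.*

*Proof.* For any finite set of prime divisors $\Gamma_j$, the cone $\{(u,g)\ge0:D(u)\equiv\sum g_j\Gamma_j\}$ is rational polyhedral. Hence every point of $\mathcal E$ is a nonnegative combination of rational points of $\mathcal E$.

*Claim: if nonzero rational points $u_k\in\mathcal E$ converge to $u\ne0$, then $u\in\mathcal E$, and $2u_k-u\in\mathcal E$ for infinitely many $k$.*

The claim implies the proposition. It shows that the convex set $\mathcal E\cap\{\sum u_i=1\}$ is compact. Its extreme points are rational, by the first paragraph. If there were infinitely many, a sequence $u_k$ of them would converge to a point $u$ different from all $u_k$. Some $u_k$ would then be the midpoint of the points $u$ and $2u_k-u$ of this set, a contradiction.

We now prove the claim. By $(*)$, $2u_k-u\in\mathbb R_+^\ell$ for $k\gg0$, so only effectivity is at issue. We pass to subsequences freely. Put $D=D(u)$. After rescaling by a rational number, $D\equiv K_X+A+B$ with $A$ ample and $(X,B)$ klt. By Lemma 8 there are effective $\mathbb Q$-divisors $G_k\sim_{\mathbb Q}D(u_k)$.

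**Step 1: a divisor more singular than the $G_k$.** We choose $\tau>0$, $c\in\{0,\frac12\}$, an effective $\mathbb R$-divisor $\Delta\equiv\tau D+cA$, and a prime divisor $E$ on or over $X$.

*(i) Suppose $D\equiv G\ge0$.* If $2G_k\ge G$ for infinitely many $k$, the claim holds. Otherwise we may assume that $G$ has a component $E$, of coefficient $g>0$, with $\operatorname{mult}_EG_k\le g/2$ for all $k$. Take $c=0$ and $\Delta=\tau G$, where $(\tau-1)g/2>1$.

*(ii) Suppose the class of $D$ is not effective.* It is pseudo-effective, so $n\ge2$. As $\mathbb C$ is uncountable, there is a point $x$ lying on no $G_k$. Lemma 9 gives $\Delta\equiv\tau D+\frac12A$ with $\operatorname{mult}_x\Delta>n$. Take $c=\frac12$, and let $E$ be the exceptional divisor of the blow-up of $x$.

**Step 2: a threshold.** Let $\mu\colon Y\to X$ be a log resolution of $(X,B+\Delta)$ on which $E$ is a divisor. Let $F$ be the reduced snc divisor formed by the exceptional divisors and the strict transform of $\operatorname{Supp}(B+\Delta)$. Write $K_Y+B_Y=\mu^*(K_X+B)$. Choose an exceptional $Z\ge0$ such that $\frac12\mu^*A-Z$ is ample and $B_Y+Z$ has all coefficients less than $1$.

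Let $N_k$ be the part of $\mu^*G_k$ supported on $F$. The degrees of the $\mu^*G_k$ with respect to an ample divisor are bounded, so we may assume $N_k\to N\geq0$. Put
$$\Theta_\lambda=B_Y+Z+\lambda\mu^*\Delta-(1+\lambda\tau)N.$$
All coefficients of $\Theta_0$ are less than $1$. On the other hand $\operatorname{mult}_E\Theta_1>1$. In case (i) it is at least $\tau g-(1+\tau)g/2$. In case (ii) it is at least $-(n-1)+\operatorname{mult}_x\Delta$, since $\operatorname{mult}_EN=0$.

So for some $\lambda\in(0,1)$ the largest coefficient of $\Theta=\Theta_\lambda$ equals $1$. Let $S$ be a component with this coefficient. Put $t=1+\lambda\tau$ and $C=N-\frac1t\Theta^-$. Then
$$t(\mu^*D-C)\equiv K_Y+\big((1-\lambda c)\mu^*A-Z\big)+\Theta^+ .$$
Hence $D'=\mu^*D-C$ is $S$-adjoint.

We have $C\le N$, with equality along $S$. Also $\mu_*C\ge0$, because $\mu_*\Theta\ge-t\mu_*N$. Take $\mathbb Q$-divisors $C_k'\ge C$ supported on $F$ and converging to $C$. Let $C_k$ agree with $N_k$ along $S$, and with $N_k\wedge C'_k$ elsewhere. Then $C_k\to C$ and $\mu_*C_k\ge0$. Moreover, $\mu^*G_k-C_k$ is effective and does not contain $S$. Thus the $\mathbb Q$-divisors
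$$D_k'=\mu^*D(u_k)-C_k$$
converge to $D'$, and every sufficiently divisible multiple of $D'_k$ has a section that does not vanish identically on $S$.

**Step 3: restriction to $S$.** The divisors $D'$ and $D_k'$ lie in the finite-dimensional space $V$ spanned by the $\mu^*D_i$ and the components of $F$. Being $S$-adjoint is an open condition. So there are $S$-adjoint integral divisors $L_1,\dots,L_r\in V$ spanning a cone that contains a neighbourhood of $D'$ in $V$.

By Proposition 7, $R_S(Y;L_1,\dots,L_r)$ is generated by finitely many nonzero homogeneous elements, say of degrees $a_1,\dots,a_p$. Each $L(a_j)$ has a nonzero section. For $k\gg0$, a positive multiple of $D_k'$ equals $L(a)$ for a degree $a\in\mathbb N^r$ in which the restricted ring is nonzero. Hence $D'_k\in\sum\mathbb R_+L(a_j)$.

It follows that, for $k\gg0$, the divisor $D(u_k)=\mu_*D_k'+\mu_*C_k$ lies in the polyhedral cone spanned by the $\mu_*L(a_j)$ and the components of $\mu_*F$. Every element of this cone has effective class. By $(*)$, the cone contains $D$, and it contains $2D(u_k)-D$ for $k\gg0$. This proves the claim, and shows in particular that case (ii) cannot occur. ∎

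## 6. Proofs of the main results

*Proof of Theorem 1.* We use induction on $n=\dim X$. For $n=0$ the ring is a polynomial ring. Let $n\ge1$.

**Step 1: reduction to effective snc divisors.** All nonzero graded pieces have degree in the cone $\mathcal E$ of Proposition 10. We may assume $\mathcal E\neq\{0\}$. By that proposition and Lemma 8, $\mathcal E$ is spanned by finitely many nonzero $v\in\mathbb N^\ell$ with $|D(v)|\ne\emptyset$. By Lemma 3(b), we may replace the $D_i$ by members of these linear systems. So we may assume that all $D_i$ are effective.

Write $D_i\equiv t_i(K_X+A_i+B_i)$ with rational data and $(X,B_i)$ klt. Take a log resolution $\mu\colon Y\to X$ of $\sum(D_i+B_i)$, and replace $D_i$ by an integral multiple of $\mu^*D_i+t_i(B_i)_Y^-$. By (1) and Lemma 3(b), we may therefore assume that all $D_i$ and $B_i$ are supported on one reduced snc divisor $F=F_1+\dots+F_N$.

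**Step 2: a larger cone.** Identify the $\mathbb R$-divisors supported on $F$ with $\mathbb R^N$, and put $R=R(X;F_1,\dots,F_N)$. Let $\mathcal A$ be the convex hull of the $A_i$. Let $\mathcal C$ be the set of $G\in\mathbb R^N_+$ that admit a representation
$$G\equiv t(K_X+A+B),\qquad t\ge0,\quad A\in\mathcal A,\quad 0\le B\le F.\tag{3}$$
Let $\mathcal C_j\subset\mathcal C$ consist of those $G$ that admit a representation with $\operatorname{mult}_{F_j}B=1$.

Write $tA=\sum\alpha_iA_i$ with $\alpha_i\ge0$ and $t=\sum\alpha_i$. The conditions then become rational linear equations and inequalities in $(G,\alpha,tB)$. So $\mathcal C$ and the $\mathcal C_j$ are rational polyhedral cones, and $\mathcal C$ contains all the $D_i$.

A nonzero effective divisor is not numerically trivial, so the nonzero elements of $\mathcal C_j$ are $F_j$-adjoint. By Proposition 7 and Lemma 3(b), the restriction of $R_{\mathcal C_j}$ to $F_j$ is finitely generated.

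Only finitely many integral $G\in\mathcal C$ admit a representation (3) with $t\le1$, since their degrees are bounded. Let $Q\subset R$ be the finitely generated graded subalgebra generated by:

- the spaces $H^0(X,G)$ for these finitely many $G$;
- the canonical sections $\sigma_j\in H^0(X,F_j)$;
- for each $j$, finitely many homogeneous elements of $R_{\mathcal C_j}$ whose restrictions generate the restriction of $R_{\mathcal C_j}$ to $F_j$.

**Step 3: descent.** We show that $H^0(X,G)\subset Q$ for every integral $G\in\mathcal C$, by induction on the sum of the coefficients of $G$. The case $G=0$ is clear.

Let $G\ne0$, and take a representation (3). Let $\lambda\ge0$ be maximal with $B+\lambda G\le F$. Replacing $B$ by $B+\lambda G$ and $t$ by $t/(1+\lambda t)$ gives a representation in which $\operatorname{mult}_{F_j}B=1$ for some component $F_j$ of $G$. In particular $G\in\mathcal C_j$.

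If now $t\le1$, we are done. Otherwise $G-F_j$ is effective and
$$G-F_j\equiv t\big(K_X+A+(B-\tfrac1tF_j)\big),$$
so $G-F_j\in\mathcal C$. Every section of $G$ agrees on $F_j$ with an element of $Q$ of degree $G$. Hence
$$H^0(X,G)\subset Q+\sigma_j\cdot H^0(X,G-F_j)\subset Q,$$
where the second inclusion holds by induction.

Thus $Q$ and $R$ agree in all degrees in $\mathcal C$. Lemma 3(a), applied to $Q$ and the vectors $D_1,\dots,D_\ell\in\mathcal C$, shows that $R(X;D_1,\dots,D_\ell)$ is finitely generated. ∎

*Proof of Corollary 2.* By Lemma 3, finite generation may be checked on any Veronese subring. If $\kappa(K_X+\Delta)=-\infty$, the ring is $\mathbb C$. Otherwise we use [FM, Theorem 5.2]: there is a klt pair $(X',\Delta')$ with $K_{X'}+\Delta'$ big, such that the log canonical rings of $(X,\Delta)$ and $(X',\Delta')$ have isomorphic Veronese subrings. So we may assume that $K_X+\Delta$ is big.

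Replacing $(X,\Delta)$ by $(Y,\Delta_Y^+)$ for a projective log resolution $Y$, we may also assume that $X$ is smooth. By Kodaira's lemma, $K_X+\Delta\sim_{\mathbb Q}A+E$ with $A$ ample and $E\ge0$. For small rational $\varepsilon>0$, the pair $(X,\Delta+\varepsilon E)$ is klt and
$$(1+\varepsilon)(K_X+\Delta)\sim_{\mathbb Q}K_X+\varepsilon A+(\Delta+\varepsilon E).$$
Hence $K_X+\Delta$ is adjoint, and Theorem 1 applies to an integral multiple of it. ∎
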